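# A short explicit proof that Nehari's theorem fails for multiplicative Hankel forms in Schatten classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brevig and Perfekt proved that for every $p>5.7388\ldots$ some multiplicative Hankel form in the Schatten class $\mathcal S_p$ has no bounded symbol. Bampouras recently extended this to $p>4$. We give a one-page proof of both results by writing down a single form that works for all $p>4$. The estimates use only the binomial theorem, the Cauchy–Schwarz inequality and Taylor's formula for $\sqrt{1+s}$.

## 1. Introduction

Give $\mathbb T^\infty$ its Haar probability measure. Monomials and polynomials will always have nonnegative exponents, so the monomials form an orthonormal basis of $H^2(\mathbb T^\infty)$. A function $\varphi\in L^2(\mathbb T^\infty)$ defines the *multiplicative Hankel form*
$$H_\varphi(f,g)=\langle fg,\varphi\rangle\qquad(f,g\text{ polynomials}).$$
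Its matrix is $(\langle uv,\varphi\rangle)_{u,v}$, where $u$ and $v$ run over the monomials. If the $j$th variable is identified with the $j$th prime, monomials become positive integers and the matrix takes the familiar form $(\varrho_{mn})_{m,n\ge1}$.

The form belongs to $\mathcal S_p$ if this matrix is compact with singular values in $\ell^p$. It *has a bounded symbol* if $H_\varphi=H_\psi$ for some $\psi\in L^\infty(\mathbb T^\infty)$.

**Known results.** In one variable, every bounded Hankel form has a bounded symbol (Nehari [6]). On $\mathbb T^\infty$, Helson [3] proved that every form in $\mathcal S_2$ has a bounded symbol. Ortega-Cerdà and Seip [7], following a method of Helson [4], showed that some bounded forms have none. Brevig and Perfekt [2] showed that such forms exist in $\mathcal S_p$ for every
$$p>p_0=\Bigl(1-\frac{\log\pi}{\log4}\Bigr)^{-1}=5.7388\ldots$$
The best known range, $p>4$, is due to Bampouras [1]. We prove the following statement, which contains the main theorems of [1] and [2].

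**Theorem.** *There is an explicit multiplicative Hankel form that belongs to $\mathcal S_p$ for every $p>4$ and has no bounded symbol.*

**What is new.** The range of $p$ is that of [1]. The new contributions are the proof, the explicit example, and a refinement near $p=4$ given in Section 3. Both earlier proofs are indirect.

- The proof in [2] first applies the closed graph theorem to a lifting into a quotient of $L^\infty$. It then proves that Schatten norms are multiplicative for symbols in separate variables, and computes the singular values for the symbol $(z_1+\dots+z_d)/\sqrt d$. Finally, it finds the limit of the $L^1$ norm of that symbol by the central limit theorem.
- The proof in [1] relies on the first two of these steps. It then integrates a family of test inequalities against a power weight, proves that an auxiliary integral is positive, and takes three successive limits.

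The proof below consists of one algebraic identity, one elementary $L^1$ estimate and the summation of a series. It needs no closed graph theorem, tensor product lemma or central limit theorem, and it uses no result from the papers cited.

**Borrowed ideas.** Testing a product of factors $z_j+w_j$ against itself comes from [7]. Amplifying a small gain through many independent factors is the strategy of [2, 7]. Partial products of linear factors are used to compute singular values in [1]. The kernel $F(\zeta+\zeta')$ is familiar from Hankel forms on the Fock space [5]. The new step is to take a weighted sum of *all* the partial products, each multiplied by a variable of its own.

## 2. The proof

Let $0<t<1$ and $n\ge1$. The letters $A,B,C$ denote subsets of $\{1,\dots,n\}$. Choose distinct coordinates of $\mathbb T^\infty$: two, $z_j$ and $w_j$, for each $j\le n$, and one, $y_A$, for each set $A$. Put
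$$x_j=\frac{z_j+w_j}{\sqrt2},\qquad x_A=\prod_{j\in A}x_j,\qquad c_A=\sqrt{t^{|A|}(1-t)^{n-|A|}},$$
with $x_\emptyset=1$, and define
$$F=\sum_A c_A\,y_A\,x_A .$$

**Lemma.** *For every $p\geq1$,*
$$\|F\|_2=1,\qquad \|F\|_1\le e^{-nt^2/16},\qquad \|H_F\|_{\mathcal S_p}^p=2\,(1+t^{p/2})^n .$$

*Proof.* **The $L^2$ norm.** The functions $x_C$ and $y_Ax_C$, for all $A$ and $C$, form an orthonormal system, since each has norm $1$ and no two share a monomial. By the binomial theorem,
$$\sum_{A\supseteq B}c_A^2=t^{|B|}. \tag{1}$$
The case $B=\emptyset$ gives $\|F\|_2=1$.

**The $L^1$ norm.** We have $|x_j|^2=1+\cos\theta_j$, where the angles $\theta_j=\arg(z_j\overline{w_j})$ are independent and uniformly distributed. Cauchy–Schwarz in the variables $y_A$ alone gives
$$\int|F|\,dy\le\Bigl(\sum_Ac_A^2|x_A|^2\Bigr)^{1/2}=\prod_{j=1}^n\sqrt{1-t+t|x_j|^2}=\prod_{j=1}^n\sqrt{1+t\cos\theta_j}.$$
The fourth derivative of $\sqrt{1+s}$ is negative, so Taylor's formula gives
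$$\sqrt{1+s}\le1+\frac s2-\frac{s^2}8+\frac{s^3}{16}\qquad(s>-1).$$
Hence each factor $\sqrt{1+t\cos\theta_j}$ has mean at most $1-t^2/16$. Therefore $\|F\|_1\le(1-t^2/16)^n\le e^{-nt^2/16}$.

**The singular values.** Write $\zeta$ for the list of all variables, and let a prime denote evaluation at a second copy $\zeta'$. A square-free monomial $m$ satisfies $m(\zeta+\zeta')=\sum_{uv=m}u(\zeta)v(\zeta')$. Since $F$ is a real linear combination of square-free monomials, the matrix entry $\langle uv,F\rangle$ is the coefficient of $u(\zeta)v(\zeta')$ in $F(\zeta+\zeta')$. Each $x_j$ is linear, so
$$F(\zeta+\zeta')=\sum_Ac_A\,(y_A+y_A')\prod_{j\in A}(x_j+x_j')=\sum_B\bigl(G_B\,x_B'+x_B\,G_B'\bigr),$$
where
$$G_B=\sum_{A\supseteq B}c_A\,y_A\,x_{A\setminus B}.$$
In other words,
$$H_F(f,g)=\sum_B\Bigl(\langle f,G_B\rangle\langle g,x_B\rangle+\langle f,x_B\rangle\langle g,G_B\rangle\Bigr). \tag{2}$$
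The pair $(A,A\setminus B)$ determines $B$, so all the functions $x_B$ and $G_B$ are mutually orthogonal. Moreover $\|x_B\|_2=1$, and $\|G_B\|_2=t^{|B|/2}$ by (1). Once the $G_B$ are normalized, (2) is therefore a singular value decomposition, in which each $B$ contributes the singular value $t^{|B|/2}$ twice. Thus
$$\|H_F\|_{\mathcal S_p}^p=2\sum_Bt^{p|B|/2}=2(1+t^{p/2})^n.\qquad\square$$

*Proof of the Theorem.* For $k\ge1$, let $F_k$ be the polynomial $F$ with $t=2^{-k}$ and $n=16k\,4^k$, using disjoint sets of variables for different $k$. No two of the $F_k$ share a monomial, so they are orthonormal. Put
$$\varphi=\sum_{k=1}^\infty2^{-k}F_k\in H^2(\mathbb T^\infty).$$
By the Lemma,
$$\|F_k\|_1\le e^{-k},\qquad \|H_{F_k}\|_{\mathcal S_p}^p\le2\exp\bigl(16k\,2^{-k(p-4)/2}\bigr).$$
For each $p>4$ the last expression is bounded in $k$. Hence the series $\sum_k2^{-k}H_{F_k}$, which converges entrywise to $H_\varphi$, converges absolutely in $\mathcal S_p$. So $H_\varphi\in\mathcal S_p$.

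If $H_\varphi=H_\psi$ with $\psi\in L^\infty(\mathbb T^\infty)$, then for every $k$
$$2^{-k}=H_\varphi(F_k,1)=\langle F_k,\psi\rangle\le\|F_k\|_1\|\psi\|_\infty\le e^{-k}\|\psi\|_\infty .$$
This is impossible because $e>2$. $\square$

## 3. Complements

Nothing in this section is needed for the Theorem.

**Why no sharp constant is required.** In [2], each linear factor has two equal singular values, so each factor doubles $\|H\|_{\mathcal S_p}^p$. The $L^1$ norm of a factor must then be smaller than $2^{-1/p}$, and reaching $p_0$ requires the Gaussian limit $\sqrt\pi/2$.

Our polynomial is linear in the variables $y_A$, so the factor $2$ is paid only once. Each pair $z_j,w_j$ multiplies $\|H\|_{\mathcal S_p}^p$ by $1+t^{p/2}$ and the bound on the $L^1$ norm by $1-t^2/16$. For small $t$, the gain outweighs the cost as soon as $p/2>2$.

**A refinement near $p=4$.** Since (2) gives all the singular values, a different choice of parameters brings the counterexample arbitrarily close to $\mathcal S_4$.

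**Proposition.** *Let $\omega\colon(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(s)\to0$ as $s\to0$. There is a compact multiplicative Hankel form with no bounded symbol whose nonzero singular values $s_i$ lie in $(0,1]$ and satisfy*
$$\sum_i s_i^4\,\omega(s_i)<\infty .$$

*Proof.* Choose $t_k\in\{\frac12,\frac13,\frac14,\dots\}$ so small that $\omega(\sqrt{t_k})\le e^{-16k}$, and let $n_k=16k/t_k^2$. Let $F_k$ be the corresponding polynomials, in disjoint sets of variables, and put $\varphi=\sum_k2^{-k}F_k$. Again $\|F_k\|_1\le e^{-k}$, so $H_\varphi$ has no bounded symbol.

Multiply identity (2) for $F_k$ by $2^{-k}$ and sum over $k$. Since $x_\emptyset=1$ and $G_\emptyset=F$, the terms with $B=\emptyset$ add up to
$$\langle f,\varphi\rangle\langle g,1\rangle+\langle f,1\rangle\langle g,\varphi\rangle .$$
Consider the functions $1$ and $\varphi$ together with the functions $x_B$ and $G_B$, $B\ne\emptyset$, belonging to all the $F_k$. No two of them share a monomial, so we again have a singular value decomposition. The nonzero singular values of $H_\varphi$ are
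$$\|\varphi\|_2=3^{-1/2}\qquad\text{and}\qquad2^{-k}t_k^{|B|/2}\quad\bigl(k\ge1,\ \emptyset\ne B\subseteq\{1,\dots,n_k\}\bigr),$$
each listed twice. They tend to zero, so $H_\varphi$ is compact. Since $(1+t_k^2)^{n_k}\le e^{16k}$,
$$\sum_is_i^4\,\omega(s_i)\le2\omega(1)+2\sum_k16^{-k}\,\omega(\sqrt{t_k})\,(1+t_k^2)^{n_k}\le2\omega(1)+2\sum_k16^{-k}<\infty.\qquad\square$$

We do not decide whether every form in $\mathcal S_p$ has a bounded symbol when $2<p\le4$. To our knowledge this remains open.
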